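\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Divergence and Vorticity of Ambit Fields:\\ Arbitrary L\'evy Bases and Sets of Finite Perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the limits of the flux and the circulation of a stationary vector ambit field over a shrinking boundary. The L\'evy basis is arbitrary, and the ambit set is only required to have finite perimeter. In the plane, the flux has the same limits as the sum of the classical divergence term and an explicit L\'evy process whose time is the radius. This gives necessary and sufficient conditions for each limiting regime, and for the existence of the divergence in probability. We show that finite perimeter is necessary for the natural rate, and we decide when a stable limit forces the basis to lie in a stable domain of attraction. In dimension $d\ge3$ the classification holds for stability indices above $(d-2)/(d-1)$, and this threshold cannot be lowered.
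\end{abstract}

\section{Introduction}

For a smooth vector field $X$ on $\R^2$, the theorems of Gauss and Stokes identify the divergence and the vorticity at $p$ with the limits, as $r\downarrow0$, of
\begin{equation}\label{intro}
\frac1{\pi r^2}\oint_{|y-p|=r}X\cdot n\,\dd s\qquad\text{and}\qquad\frac1{\pi r^2}\oint_{|y-p|=r}X\cdot n^\perp\,\dd s .
\end{equation}
The two integrals, the \emph{flux} and the \emph{circulation}, also make sense for rough fields. They therefore provide a way of asking whether a random velocity field is incompressible or rotational. We study them for fields of the form
\begin{equation}\label{X}
X(p)=\int_{\cR+p}F(p-q)\,L(\dd q),\qquad p\in\R^d,
\end{equation}
where $L$ is a real homogeneous L\'evy basis, $F$ is a $C^1$ vector-valued kernel and $\cR$ is a bounded set, the \emph{ambit set}. These belong to the class of ambit fields, which Barndorff-Nielsen and Schmiegel \cite{BNS} proposed as models for turbulence.

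The limits in \eqref{intro} were studied by Sauri \cite{S}, for planar sets bounded by finitely many Lipschitz Jordan curves that satisfy an integrability condition on the reach. He found three regimes. If $L$ has a Gaussian part, the flux has order $r^{3/2}$ and a Gaussian limit. If the tails of the L\'evy measure behave at zero like multiples of $x^{-\alpha}$, with $1\le\alpha<2$ and a symmetry condition at $\alpha=1$, the order is $r^{1+1/\alpha}$ and a stable law appears. If $L$ has finite variation, or $F$ vanishes on the boundary, \eqref{intro} converges in probability. The possibility of slowly varying corrections is discussed in \cite[Section 5.5]{S}. M\'arquez-Urbina and Sauri \cite{MS} extended the theory to every dimension and to Lipschitz surfaces, and also to vector-valued bases, non-stationary kernels and nonlinear fluxes. Their ambit sets are \emph{gentle}, which requires inner and outer touching balls at almost every boundary point. Their main theorems assume a Gaussian part, power tails with $1<\alpha<2$, or finite variation. All these limit theorems give sufficient conditions.

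The aim of this paper is to find the exact conditions for the fields \eqref{X}, both on $L$ and on $\cR$. Theorem \ref{T1} replaces the flux by an explicit L\'evy process plus the classical term. In the plane it holds for every set of finite perimeter and every L\'evy basis, attracted to a stable law or not. Theorem \ref{T2} lists the non-degenerate limits, with a necessary and sufficient condition for each. The list includes skewed Cauchy limits and stable limits of index below one, and the classical regime turns out to contain bases of infinite variation. Theorem \ref{T3} shows that the flux can have a stable limit while $L$ lies in no domain of attraction, and says exactly when this can happen. Theorem \ref{T4} shows that the geometric assumptions are sharp.

The splitting of the flux into an interior and a boundary part comes from \cite{S}, and the description of the boundary part by hyperplane sections from \cite{S,MS}. Both papers rely on Steiner-type expansions. We use instead a blow-up argument, related to the results of \cite{G,KR,P} on covariograms, dilation volumes and mollified $BV$ functions, together with the isoperimetric inequality on the surface of integration. The latter controls the region where the kernel of the flux is small but not zero, and this is what lets us dispense with assumptions on $L$. The proof of Theorem \ref{T3} adapts the method and the counterexample of Jacobsen, Mikosch, Rosi\'nski and Samorodnitsky \cite{JMRS}.

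Section 2 collects notation and known results. Section 3 contains the theorems and some examples. The proofs are in Section 4, which ends with a list of the cases left open.

\section{Preliminaries and basic notation}

\subsection{Stable convergence}

We work on $(\Omega,\cF,\mathbb P)$. A sequence $\xi_k$ converges \emph{stably} to $\xi$, defined on an extension of this space, if $\mathbb E[W\varphi(\xi_k)]\to\mathbb E[W\varphi(\xi)]$ for all bounded $\cF$-measurable $W$ and bounded continuous $\varphi$; see \cite{HL}. We identify stable limits that have the same conditional law given $\cF$. If $\xi$ is $\cF$-measurable, stable convergence is equivalent to convergence in probability. A variable is \emph{non-degenerate} if it is not almost surely constant.

\subsection{L\'evy bases and infinite divisibility}

Throughout, $L$ is a non-deterministic homogeneous L\'evy basis on $\R^d$ with exponent
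\[
\psi(z)=i\gamma z-\tfrac12b^2z^2+\int(e^{izv}-1-izv\one_{|v|\le1})\,\nu(\dd v).
\]
For bounded $g$ with compact support, $\int g\,\dd L$ has exponent $\int\psi(zg(q))\,\dd q$; see \cite{RR}. In particular, $\int g_k\,\dd L\to0$ in probability if the $g_k$ are uniformly bounded, are supported in one compact set and tend to zero in measure.

Put $\nu^+(x)=\nu(x,\infty)$, $\nu^-(x)=\nu(-\infty,-x)$, $\bar\nu=\nu^++\nu^-$, and
\[
\Phi(z)=b^2z^2+\int(1\wedge z^2v^2)\,\nu(\dd v),\qquad
\gamma(x)=\gamma+\int v(\one_{|v|\le x}-\one_{|v|\le1})\,\nu(\dd v).
\]
On $(0,\infty)$ the function $\Phi$ is positive and non-decreasing. Moreover $\bar\nu(x)\le\Phi(1/x)$, and $\Phi(tz)\le t^2\Phi(z)$ for $t\ge1$. The mean of $-\operatorname{Re}\psi$ over $[0,t]$ is at least a universal multiple of $\Phi(t)$. Hence
\begin{equation}\label{tight}
\int g_k\,\dd L\ \text{ tight after centring}\quad\Longrightarrow\quad\lim_{t\downarrow0}\limsup_k\int\Phi(tg_k(q))\,\dd q=0 .
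\end{equation}

For a real L\'evy process $Y$ we write $b_Y$, $\Phi_Y$, $\gamma_Y$ for the corresponding objects, $T^\pm$ for the tails of its L\'evy measure, and $T=T^++T^-$. We call the tails \emph{$\alpha$-regular} if $T$ is regularly varying at $0$ with index $-\alpha$ and $T^\pm(x)/T(x)$ have limits $w_\pm$ as $x\downarrow0$. The same term applies to $\nu^\pm$. We need the description of the domains of attraction at small times \cite{DM,MM}; see also \cite{I}.

\begin{theoremA}
There are $a_r>0$ and $c_r$ such that $(Y_r-c_r)/a_r$ has a non-degenerate limit in law as $r\downarrow0$ if and only if one of the following holds.
\begin{description}
\item[(G)] $T(x)=o(\Phi_Y(1/x))$ as $x\downarrow0$. If $r\Phi_Y(1/a_r)\to1$, the limit is standard Gaussian. Here we put $\alpha=2$.
\item[(S)] $b_Y=0$ and $T^\pm$ are $\alpha$-regular for some $0<\alpha<2$. If $rT(a_r)\to1$, the limit is $\alpha$-stable with L\'evy tails $w_\pm x^{-\alpha}$.
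\end{description}
In both cases one can take $c_r=r\gamma_Y(a_r)$, the function $\Phi_Y$ is regularly varying at infinity with index $\alpha$, and $a_r$ is regularly varying with index $1/\alpha$.
\end{theoremA}

\subsection{Geometrical preliminaries}

We write $|A|$ for Lebesgue measure and $\cH$ for $(d-1)$-dimensional Hausdorff measure. The following facts can be found in \cite[Chapters 2 and 3]{AFP}. A bounded Borel set $A$ has \emph{finite perimeter} if $\one_A$ has bounded variation. This is equivalent to $|A\triangle(A+y)|\le C|y|$ for all small $y$. In that case $\nabla\one_A=-u_A\,\cH|_{\partial^*A}$, where the reduced boundary $\partial^*A\subset\partial A$ is rectifiable with finite $\cH$-measure and $u_A$ is the outer unit normal.

Let $\Gamma$ be rectifiable with $\cH(\Gamma)<\infty$. At $\cH$-almost every $z\in\Gamma$ there is a unit normal $n(z)$ such that, for a given bounded Borel function $\phi$,
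\begin{equation}\label{blow}
r^{1-d}\int_{\Gamma\cap(z+rE)}\phi\,\dd\cH\longrightarrow\phi(z)\,\cH(E\cap n(z)^\perp)\qquad(r\downarrow0)
\end{equation}
for all bounded Borel sets $E$ with $\cH(\partial E\cap n(z)^\perp)=0$. Here $n^\perp$ is the hyperplane orthogonal to $n$.

Fix $d\ge2$ and a Lipschitz domain $D$ with connected boundary, contained in the unit ball $B(0,1)$. Its outer normal is $n_D$, and its sections have area
\[
h(n,s)=\cH(D\cap\{y:y\cdot n=s\}).
\]
The setting of \eqref{intro} is $d=2$, $D=B(0,1)$, where $h(n,s)=2\sqrt{1-s^2}$ for $|s|\le1$. On the compact connected Lipschitz manifold $\partial D$ we have the Poincar\'e--Sobolev inequality
\begin{equation}\label{sob}
\inf_{c\in\R}\|v-c\|_{L^{(d-1)/(d-2)}(\partial D)}\le C\int_{\partial D}|\nabla v|\,\dd\cH,\qquad v\in C^1(\R^d),
\end{equation}
where the norm is that of $L^\infty$ when $d=2$.

\section{Divergence and vorticity theorems}

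The flux of \eqref{X} through $p+r\partial D$ is
\[
\mathscr D_r(p;X)=r^{d-1}\int_{\partial D}X(p+ry)\cdot n_D(y)\,\cH(\dd y).
\]
The circulations are obtained by replacing $X\cdot n_D$ with $X^{(l)}n_D^{(i)}-X^{(i)}n_D^{(l)}$, $i<l$. Each of them is the flux of the field with kernel $F^{(l)}\mathbf e_i-F^{(i)}\mathbf e_l$, so it suffices to treat several fluxes jointly. Fix points $p_1,\dots,p_N$ and kernels $F_1,\dots,F_N\in C^1(\R^d;\R^d)$. Let $X_j$ be the corresponding fields, with the same $\cR$ and $L$, and put
\[
Z_r=r^{1-d}\big(\mathscr D_r(p_j;X_j)\big)_{j=1}^N .
\]
When $N=1$ we drop the index $j$. Except in Theorem \ref{T4}(a), we make the following assumption.

\begin{assumption}\label{A1}
$\cR$ is a bounded Borel set of finite perimeter.
\end{assumption}

Two further notions enter the statements. Consider the condition
\begin{equation}\tag{M}\label{M}
|\{x:\operatorname{dist}(x,\partial\cR)\le r\}|=O(r),
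\end{equation}
which we do not assume. Put $\theta=0$ if \eqref{M} holds, and $\theta=(d-2)/(d-1)$ otherwise. Thus \emph{in the plane $\theta=0$ for every $\cR$}. We call $F$ \emph{solenoidal} if $\dv F=0$ on a neighbourhood of the closure of $-\cR$. Under \eqref{M} we only require $\dv F=0$ almost everywhere on $-\cR$.

\subsection{The interior and the boundary terms}

The flux receives two contributions. The interior of the ambit set gives the classical term. The boundary gives an integral of $L$ over a layer of width of order $r$, which should behave like a L\'evy process at time $r$. We now define these two objects.

Let $A_j=\cR+p_j$ and $\Gamma=\bigcup_j\partial^*A_j$. Define $\R^N$-valued functions $\sigma$ on $\R^d$ and $\phi$ on $\Gamma$ by
\[
\sigma_j(q)=|D|\,\one_{A_j}(q)\,(\dv F_j)(p_j-q),\qquad
\phi_j(q)=\one_{\partial^*A_j}(q)\,F_j(p_j-q)\cdot u_{A_j}(q).
\]
Let $\rho$ be the image of $\cH|_\Gamma\otimes\dd s$ under $(z,s)\mapsto h(n(z),s)\phi(z)$, restricted to $\R^N\setminus\{0\}$. It is a finite measure with bounded support, and it vanishes exactly when $\phi=0$ almost everywhere. We set
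\[
S=\int\sigma\,\dd L,
\]
and we let $Y$ be an $\R^N$-valued L\'evy process, independent of $\cF$, with
\[
\log\mathbb E\,e^{i\zeta\cdot Y_t}=t\int\psi(\zeta\cdot y)\,\rho(\dd y).
\]
By the Gauss--Green formula, $\int y\,\rho(\dd y)=|D|\int\phi\,\dd\cH=-\int\sigma\,\dd q$. So the drift of $L$ cancels in $rS+Y_r$. For $N=1$ the characteristics of $Y$ are
\[
T^\pm(x)=\int\nu\{v:\pm vy>x\}\,\rho(\dd y),\qquad\Phi_Y(z)=\int\Phi(zy)\,\rho(\dd y),\qquad\gamma_Y(x)=\int y\,\gamma(x/|y|)\,\rho(\dd y).
\]

\subsection{Main results}

\begin{theorem}[\textbf{Reduction to a L\'evy process}]\label{T1}
Let $r_k,a_k$ be positive and tend to $0$, and let $c_k\in\R^N$. Assume that
\begin{description}
\item[(A)] $\liminf a_k/r_k>0$, or all the kernels are solenoidal;
\item[(B)] $\theta=0$, or there are $\beta>\theta$ and $C$ such that $r_k\Phi(y/a_k)\le Cy^\beta$ for $a_k\le y\le1$.
\end{description}
If one of the sequences
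\[
\frac{Z_{r_k}-c_k}{a_k},\qquad\frac{r_kS+Y_{r_k}-c_k}{a_k}
\]
converges stably, then so does the other, and the limits coincide.
\end{theorem}

In the plane (B) is void, so the theorem places no condition on $L$. It also covers limits along subsequences, which need not be stable laws.

For $N=1$, call a normalization $(a_r)$ \emph{admissible} if either $\liminf_{r\downarrow0}a_r/r>0$, or $F$ is solenoidal and, in case $\theta>0$, there is $\beta>\theta$ with $a_r\ge r^{1/\beta}$ for small $r$. If $\sigma\not\equiv0$, that is, if $\sigma$ is not almost everywhere zero, every normalization that gives a limit is admissible (Lemma \ref{L3}). If $F$ is solenoidal and $d=2$, every normalization is admissible.

\begin{theorem}[\textbf{All the attractors}]\label{T2}
Let $N=1$ and $\rho\ne0$. There are an admissible $(a_r)$ and constants $c_r$ such that $(Z_r-c_r)/a_r$ converges stably to a non-degenerate limit, as $r\downarrow0$, if and only if one of the following holds.
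\begin{description}
\item[(i) Gaussian regime.] $\bar\nu(x)=o(\Phi(1/x))$ as $x\downarrow0$. With $r\Phi(1/a_r)\to1$, the limit is centred Gaussian with variance $\int y^2\rho(\dd y)$.
\item[(ii) Stable regime.] $b=0$, the tails $T^\pm$ are $\alpha$-regular for some $0<\alpha<2$, the normalization defined by $rT(a_r)\to1$ is admissible, and $xT(x)\to\infty$ in case $\sigma\not\equiv0$. The limit is $\alpha$-stable with L\'evy tails $w_\pm x^{-\alpha}$.
\item[(iii) Classical rate.] $\sigma\not\equiv0$, $b=0$ and $xT^\pm(x)\to\kappa_\pm\in[0,\infty)$ as $x\downarrow0$. With $a_r=r$, the limit is $S+\eta$, where $\eta$ is independent of $\cF$ and is $1$-stable with L\'evy tails $\kappa_\pm/x$. If $\kappa_\pm=0$, then $\eta=0$.
\end{description}
In (i) and (ii) the limit is independent of $\cF$. In all cases one can take $c_r=r\gamma_Y(a_r)$. In (i), and in (ii) with $\alpha\ne1$, one can also take $c_r=0$.
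\end{theorem}

In (ii), admissibility is automatic for $\alpha>1$. For a solenoidal kernel it means exactly that $\alpha>\theta$. The excluded case $\rho=0$ is part of the next result.

\begin{corollary}[\textbf{Existence of the divergence}]\label{C1}
The mean flux $\mathscr D_r(p;X)/|rD|$ converges in probability as $r\downarrow0$ if and only if one of the following holds:
\begin{enumerate}
\item $F(-q)\cdot u_\cR(q)=0$ for $\cH$-almost all $q\in\partial^*\cR$;
\item $b=0$, $x\bar\nu(x)\to0$, and $\gamma(x)\int_\cR(\dv F)(-q)\,\dd q$ has a finite limit $\gamma^*$ as $x\downarrow0$.
\end{enumerate}
The limit is $\int_{\cR+p}(\dv F)(p-q)\,L(\dd q)-\gamma^*$, with $\gamma^*=0$ in the first case.
\end{corollary}

\begin{corollary}[\textbf{Joint convergence}]\label{C2}
Suppose that $r\psi(z/a_r)\to\psi_\alpha(z)$, the exponent of a non-degenerate strictly $\alpha$-stable law. Assume that $1<\alpha\le2$, or that $\alpha>\theta$ and all the kernels are solenoidal. Then $Z_r/a_r$ converges stably to a vector that is independent of $\cF$ and has exponent $\int\psi_\alpha(\zeta\cdot y)\,\rho(\dd y)$.
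\end{corollary}

For the unit disk this limit is $v_\alpha\int_\Gamma\phi\,\dd\Lambda$. Here $v_\alpha=2(\int_{-1}^1(1-s^2)^{\alpha/2}\dd s)^{1/\alpha}$, and $\Lambda$ is a L\'evy basis with exponent $\psi_\alpha$ and control measure $\cH$. These are the line integrals found in \cite{S}. (The arXiv version of \cite{S} has the opposite sign in the stable case, which matters only for skewed bases.)

Condition (i) concerns $L$ alone, whereas (ii) concerns $Y$. The difference is real.

\begin{theorem}[\textbf{Attraction of the basis}]\label{T3}
Let $N=1$, $\rho\ne0$ and $0<\alpha<2$. If $\nu^\pm$ are $\alpha$-regular, so are $T^\pm$. The converse holds for every L\'evy measure $\nu$ if and only if
\[
M_j(\tau):=\int\sgn(y)^j|y|^{\alpha+i\tau}\rho(\dd y)\ne0\qquad\text{for }j=0,1\text{ and all }\tau\in\R.
\]
\end{theorem}

If $D$ is a ball, $M_j(\tau)$ is a non-vanishing Beta integral times $\int_{\{\phi\ne0\}}\sgn(\phi)^j|\phi|^{\alpha+i\tau}\dd\cH$.

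\begin{theorem}[\textbf{Sharpness of the geometric assumptions}]\label{T4}\
\begin{description}
\item[(a)] Let $\cR$ be any bounded Borel set, and let $F$ have no zero on the closure of $-\cR$. Let $Z_r$ consist of the flux and all the circulations at one point, multiplied by $r^{1-d}$. Suppose that $\liminf_{r\downarrow0}r\Phi(1/a_r)>0$. If $Z_r/a_r$ is tight after centring as $r\downarrow0$, then $\cR$ has finite perimeter.
\item[(b)] Let $d\ge3$, $0<\alpha<(d-2)/(d-1)$, $\psi(z)=-|z|^\alpha$, $F\equiv\mathbf e_1$ and $D=B(0,1)$. There is a compact set $\cR$ of finite perimeter for which $Z_r/r^{1/\alpha}$ is not tight under any centring, although $S=0$ and the law of $Y_r/r^{1/\alpha}$ does not depend on $r$.
\end{description}
\end{theorem}

\begin{remark}
Let $F$ be as in (a), and let $L$ and $a_r$ be as in Corollary \ref{C2} with $\alpha>1$. Then the flux and the circulations converge jointly at the rate $r^{d-1}a_r$ \emph{if and only if} $\cR$ has finite perimeter.
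\end{remark}

\subsection{Examples}

\subsubsection*{Ambit sets}
The sets of \cite{S} and the compact gentle sets of \cite{MS} have finite perimeter. So does every bounded Lipschitz domain, with no condition on the reach. Assumption \ref{A1} also allows compact sets with empty interior and positive volume, such as a disk from which a dense family of disks with summable radii has been removed.

\subsubsection*{L\'evy bases}
Let $b=0$ and $\rho\ne0$.

If $\nu(\dd v)=|v|^{-3}(\log|v|)^{-2}\one_{|v|<1/2}\,\dd v$, the limit is Gaussian, with $a_r=2\sqrt{r/\log(1/r)}$.

If $\nu(\dd v)=v^{-2}|\log|v||^{-1}\one_{|v|<1/2}\,\dd v$, the basis has infinite variation. Nevertheless the divergence and the vorticity exist in probability, by Corollary \ref{C1}.

If $\nu(\dd v)=v^{-2}\one_{v>0}\,\dd v$ and $\sigma\not\equiv0$, case (iii) applies. The mean flux converges stably once $\log(1/r)\int_\cR(\dv F)(-q)\,\dd q$ is subtracted.

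\subsubsection*{Incompressible kernels}
Let $d=2$ and $\rho\ne0$, and let $F$ be solenoidal. If $L$ has finite variation, the classical regime only says that the flux is $o_{\mathbb P}(r^2)$. By Theorem \ref{T2}, an $\alpha$-stable basis with $\alpha<1$ gives the exact order $r^{1+1/\alpha}$ and a stable limit. A gamma basis gives no non-degenerate limit under any normalization.

\subsubsection*{Isotropic kernels}
Let $D$ be the unit disk, $\cR=\{R_1\le|q|\le R_2\}$, $1<\alpha<2$, and $F(q)=q|q|^{-1-1/\alpha}$ near $\cR$. Then
\[
\int|\phi|^{\alpha+i\tau}\dd\cH=2\pi\big(R_1^{-i\tau/\alpha}+R_2^{-i\tau/\alpha}\big),
\]
which vanishes at $\tau=\pi\alpha/\log(R_2/R_1)$. For this $\tau$ take $b=0$ and $\nu(\dd v)=(1+\cos(\tau\log|v|))|v|^{-1-\alpha}\dd v$. This basis lies in no domain of attraction at small scales. Yet, by the proof of Theorem \ref{T3}, the flux has an $\alpha$-stable limit at the rate $r^{1+1/\alpha}$.

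\section{Proofs}

We take $r\le1$, and $C$ denotes constants that do not depend on $r$.

\subsection{The kernel of the flux}

Put $G_j(x)=F_j(p_j-x)$ and $f_j=G_j\one_{A_j}$, so that $X_j(p_j+ry)=\int f_j(x-ry)\,L(\dd x)$. These kernels are bounded and compactly supported, so the stochastic Fubini theorem \cite[Appendix B]{S} applies to a measurable version of $X_j$. It gives
\begin{equation}\label{g}
Z_r=\int g_r\,\dd L,\qquad g_r^j(x)=\int_{\partial D}f_j(x-ry)\cdot n_D(y)\,\cH(\dd y).
\end{equation}
The $g_r$ are uniformly bounded and supported in a fixed compact set. As a measure,
\[
-\dv f_j=|D|^{-1}\sigma_j\,\dd x+\phi_j\,\cH|_\Gamma .
\]
Apply the divergence theorem on $D$ to mollifications of $f_j$ and pass to the limit in $L^1$. This gives, almost everywhere,
\begin{equation}\label{GG}
g_r=r\sigma_r+k_r,\qquad\sigma_r(x)=\frac1{|D|}\int_D\sigma(x-ry)\,\dd y,\qquad k_r(x)=r^{1-d}\int_{\Gamma\cap(x-rD)}\phi\,\dd\cH .
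\end{equation}
Note that $\sigma_r\to\sigma$ boundedly and in $L^1$, and that $\int k_r\,\dd x=r\int y\,\rho(\dd y)$.

\begin{lemma}\label{L1}
If $\varphi$ is Lipschitz and $\varphi(0)=0$, then $r^{-1}\int\varphi(k_r)\,\dd x\to\int\varphi\,\dd\rho$ as $r\downarrow0$.
\end{lemma}

\begin{proof}
Let $\mu_r(x)=r^{1-d}\cH(\Gamma\cap B(x,r))$. Then $|\varphi(k_r)|\le C\mu_r$. By Fubini's theorem, with $0/0=0$,
\[
\frac1r\int\varphi(k_r)\,\dd x=\int_\Gamma\int_{B(0,1)}\frac{\varphi(k_r(z+rv))}{\mu_r(z+rv)}\,\dd v\,\cH(\dd z),
\]
and the integrand is bounded. Fix $z$ at which \eqref{blow} holds for $\phi$ and for the constant $1$, and write $n=n(z)$, $s=v\cdot n$. For all but countably many $s$,
\[
k_r(z+rv)\to h(n,s)\phi(z),\qquad\mu_r(z+rv)\to\cH(B(0,1)\cap\{y\cdot n=s\})>0 .
\]
Use dominated convergence, and integrate over $B(0,1)$ slice by slice. The area of the slice cancels the denominator, which leaves $\int_\Gamma\int\varphi(h(n(z),s)\phi(z))\,\dd s\,\cH(\dd z)$.
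\end{proof}

The function $k_r$ may be non-zero on a set of measure much larger than $r$. The next lemma corrects this as far as possible. We read $|y|^0$ as $\one_{y\ne0}$.

\begin{lemma}\label{L2}
We can write $g_r=\ell_r+re_r$, where $\ell_r$ and $e_r$ are uniformly bounded and supported in a fixed compact set, and
\[
\|e_r-\sigma\|_1\to0,\qquad\|\ell_r-k_r\|_1\le Cr^2,\qquad\int|\ell_r|^\theta\,\dd x\le Cr .
\]
If all the kernels are solenoidal, then $e_r=0$ and $\ell_r=k_r$ for small $r$.
\end{lemma}

\begin{proof}
Under \eqref{M} take $\ell_r=k_r$ and $e_r=\sigma_r$. Otherwise we argue for each coordinate and drop the index $j$.

Let $\chi_r(x)\in\{0,1\}$ be the value that $y\mapsto\one_A(x-ry)$ takes on at least half of $\partial D$, with $\chi_r(x)=0$ in case of a tie. Let $\Delta_r(x)$ be the $\cH$-measure of the rest of $\partial D$. Put
\begin{align*}
\ell_r(x)&=\int_{\partial D}\big(\one_A(x-ry)-\chi_r(x)\big)\,G(x-ry)\cdot n_D(y)\,\cH(\dd y),\\
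e_r(x)&=\chi_r(x)\int_D(\dv F)(p-x+ry)\,\dd y .
\end{align*}
The divergence theorem gives $g_r=\ell_r+re_r$. Since $\chi_r(x)=0$ when $\operatorname{dist}(x,A)>r$, the supports are as claimed, and $e_r=0$ for small $r$ in the solenoidal case.

Fix $y\in D$. If $\one_A(x-ry)\ne\chi_r(x)$, then $\one_A(x-ry)\ne\one_A(x-ry')$ for at least half of the points $y'\in\partial D$. Therefore
\[
\int|\one_A(x-ry)-\chi_r(x)|\,\dd x\le2\sup_{|v|\le2r}|A\triangle(A+v)|\le Cr .
\]
It follows that $\|e_r-\sigma_r\|_1\le Cr$. By \eqref{GG}, this proves the first two estimates.

As $|\ell_r|\le C\Delta_r$, it remains to bound $\int\Delta_r^\theta\,\dd x$. Choose mollifications $v_m$ of $\one_A$ that converge almost everywhere. They satisfy $0\le v_m\le1$ and $\|\nabla v_m\|_1\le\cH(\partial^*A)$. By Fubini's theorem, for almost every $x$ we have $v_m(x-ry)\to\one_A(x-ry)$ for $\cH$-almost all $y\in\partial D$. Every constant is at distance at least $1/2$ from $0$ or from $1$. So \eqref{sob} and the lower semicontinuity of the norm give
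\[
\tfrac12\Delta_r(x)^\theta\le\liminf_m\ \inf_c\|v_m(x-r\,\cdot)-c\|_{L^{1/\theta}(\partial D)}\le Cr\liminf_m\int_{\partial D}|\nabla v_m(x-ry)|\,\cH(\dd y).
\]
Integrate in $x$ and apply Fatou's lemma.
\end{proof}

Let $\rho_r$ be the image of $r^{-1}\dd x$ under $\ell_r$, restricted to $\R^N\setminus\{0\}$. These measures are supported in a fixed ball. By Lemmas \ref{L1} and \ref{L2},
\begin{equation}\label{rho}
\int|y|^\theta\rho_r(\dd y)\le C,\qquad\int\varphi\,\dd\rho_r\to\int\varphi\,\dd\rho,\qquad\int y\,\rho_r(\dd y)=\int y\,\rho(\dd y)+O(r).
\end{equation}
The middle relation holds for Lipschitz $\varphi$ with $\varphi(0)=0$, and hence, by uniform approximation, for continuous $\varphi$ vanishing near $0$. In the solenoidal case the last relation has no error term for small $r$.

\subsection{Identification of the rates}

In this subsection $(r,a)$ runs through a sequence tending to $(0,0)$, and we omit its index.

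\begin{lemma}\label{L3}
Let $\rho\ne0$. If $Z_r/a$ or $(rS+Y_r)/a$ is tight after centring, then
\begin{equation}\label{T}
\lim_{t\downarrow0}\limsup\,r\Phi(t/a)=0 .
\end{equation}
If $\sigma\not\equiv0$ and $Z_r/a$ is tight after centring, then $r/a$ is bounded.
\end{lemma}

\begin{proof}
By Lemma \ref{L1} and \eqref{GG}, there are $j$ and $\delta>0$ such that $|\{|g_r^j|>\delta\}|\ge\delta r$ for small $r$. So $\int\Phi(tg_r^j/a)\,\dd x\ge\delta r\Phi(t\delta/a)$, and \eqref{tight} gives \eqref{T}. If $(rS+Y_r)/a$ is tight after centring, then so is $Y_r/a$, by independence. The same argument then applies to $r\int\Phi(ty_j/a)\,\rho(\dd y)$.

Since $\theta<1$, Lemma \ref{L2} shows that $g_r/r\to\sigma$ in measure. If $\sigma\not\equiv0$, it follows that $\int\Phi(tg_r^j/a)\,\dd x\ge\delta\Phi(t\delta r/a)$ for some $j$ and $\delta>0$. By \eqref{tight}, $r/a$ cannot be unbounded.
\end{proof}

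\begin{proposition}\label{P1}
Assume (A), (B) and \eqref{T}, and put $m=r\gamma(a)\int y\,\rho(\dd y)$. There are a subsequence, a number $\lambda\ge0$ and a L\'evy process $\eta$ independent of $\cF$ with the following property. Whenever $t'\to t\in(0,\infty)$ along the subsequence, both
\[
\frac{Z_{t'r}-t'm}{a}\qquad\text{and}\qquad\frac{t'rS+Y_{t'r}-t'm}{a}
\]
converge stably to $t\lambda S+\eta_t$.
\end{proposition}

\begin{proof}
We first take $t'=1$. Under (B) with $\theta>0$ we may decrease $\beta$ so that $\theta<\beta<1$.

\textbf{The interior term.} In the solenoidal case $e_r=0$ and $S=0$, and we put $\lambda=0$. Otherwise pass to a subsequence with $r/a\to\lambda<\infty$. By Lemma \ref{L2}, $(r/a)\int e_r\,\dd L\to\lambda S$ in probability. It remains to show that $(\int\ell_r\,\dd L-m)/a$ and $(Y_r-m)/a$ converge stably to the same limit, independent of $\cF$.

\textbf{Large jumps.} For $\delta>0$ we have $|\{|\ell_r|>\delta a\}|\le Cr(\delta a)^{-\theta}\to0$. Indeed, when $\theta>0$, condition (B) at $y=a$ gives $r\le Ca^\beta$. The jumps of $L$ larger than $1$ have finitely many uniformly distributed locations in the compact set that supports the $\ell_r$. So their contribution to $a^{-1}\int\ell_r\,\dd L$ tends to $0$ in probability. Their contribution to $Y_r$ is zero with probability $1-O(r)$.

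We may therefore assume from now on that $\nu$ is carried by $[-1,1]$. This does not change $\gamma(a)$ and does not increase $\Phi$. Now $\Phi(z)=z^2\Phi(1)$ for $z\le1$. If $\theta>0$, the bound $r\le Ca^\beta$ then extends (B) to
\begin{equation}\label{B}
r\Phi(y/a)\le Cy^\beta,\qquad0<y\le1 .
\end{equation}

\textbf{Compactness.} Let $L^\circ=L-\gamma(a)\,\mathrm{Leb}$ and
\[
\psi_r(z)=r\big[\psi(z/a)-iz\gamma(a)/a\big]=-\frac{rb^2z^2}{2a^2}+r\int\Big(e^{izv/a}-1-\frac{izv}a\one_{|v|\le a}\Big)\nu(\dd v).
\]
By \eqref{T}, $r\Phi(1/a)$ is bounded. For $z,z'$ in a compact set and $K\ge1$,
\[
|\psi_r(z)-\psi_r(z')|\le CK|z-z'|\,r\Phi(1/a)+2r\Phi(1/(Ka)).
\]
So, by \eqref{T} and the Arzel\`a--Ascoli theorem, $\psi_r\to\psi_\infty$ locally uniformly along a subsequence.

If $\theta>0$, then \eqref{B} gives $r\bar\nu(as)\le Cs^{-\beta}$ for $s\ge1$. Hence, for $|z|\le1$,
\[
|\psi_r(z)|\le Cz^2+r\int_{|v|>a}\Big(2\wedge\frac{|zv|}a\Big)\nu(\dd v)=Cz^2+|z|\int_0^{2/|z|}r\bar\nu(a(s\vee1))\,\dd s\le C|z|^\beta .
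\]
We conclude that, for every $\zeta\in\R^N$,
\begin{equation}\label{small}
\lim_{\varepsilon\downarrow0}\limsup\int_{|y|\le\varepsilon}|\psi_r(\zeta\cdot y)|\,\rho_r(\dd y)=0 .
\end{equation}
For $\theta>0$ the integral is $O(\varepsilon^{\beta-\theta})$, by \eqref{rho}. For $\theta=0$ the measures $\rho_r$ have bounded mass, and $\psi_\infty$ is continuous with $\psi_\infty(0)=0$.

The exponents of $a^{-1}\int\ell_r\,\dd L^\circ$ and $(Y_r-m)/a$ are $\int\psi_r(\zeta\cdot y)\,\rho_r(\dd y)$ and $\int\psi_r(\zeta\cdot y)\,\rho(\dd y)$, respectively. By \eqref{rho} and \eqref{small}, both converge to the continuous function $\int\psi_\infty(\zeta\cdot y)\,\rho(\dd y)$. We take this as the exponent of $\eta$.

\textbf{The centring.} We have
\[
\frac1a\Big(\int\ell_r\,\dd L-m\Big)-\frac1a\int\ell_r\,\dd L^\circ=\frac{r\gamma(a)}a\int y\,(\rho_r-\rho)(\dd y).
\]
In the solenoidal case this is zero. Otherwise it is $O(r|\gamma(a)|)$, because $r/a$ is bounded. For $0<\varepsilon\le1$ we have $|\gamma(a)|\le|\gamma|+\bar\nu(\varepsilon)+\varepsilon\bar\nu(a)$, and $r\bar\nu(a)$ is bounded. Thus $r\gamma(a)\to0$.

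\textbf{Stable convergence.} For $Y_r$ it follows from independence. For $\ell_r$, let $E=\{|\ell_r|>\varepsilon\}$, so that $|E|\le Cr\varepsilon^{-\theta}\to0$. By \eqref{small}, $a^{-1}\int_{E^c}\ell_r\,\dd L^\circ$ is negligible when first $r\to0$ and then $\varepsilon\to0$. Given bounded Borel sets $B_1,\dots,B_n$, the integral over $E$ is independent of $(L(B_i\setminus E))_i$, and this vector tends to $(L(B_i))_i$ in probability. So $a^{-1}\int\ell_r\,\dd L^\circ$ is asymptotically independent of $(L(B_i))_i$. Since it is measurable with respect to $L$, it converges stably to a limit independent of $\cF$.

Finally, replacing $r$ by $t'r$ preserves the hypotheses and multiplies $r/a$, $m$ and $\psi_r$ by $t'$. So the same subsequence works for all $t'$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

If $\rho=0$, then $Y=0$ and $k_r=0$. By \eqref{GG}, $Z_r-rS=r\int(\sigma_r-\sigma)\,\dd L$. This is $o_{\mathbb P}(r)$, and it is zero in the solenoidal case, so the theorem follows.

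Let $\rho\ne0$, and suppose that one of the two sequences converges. Lemma \ref{L3} gives \eqref{T}. By Proposition \ref{P1}, every subsequence has a further subsequence along which both sequences, with $m$ in place of $c_k$, have the same stable limit. One of them also converges with $c_k$, so $(m-c_k)/a_k$ is bounded, and we may assume that it converges. Along this subsequence both original sequences then have the same limit. \qed

\subsection{Proof of Theorem \ref{T2} and its corollaries}

We will use twice the following observation. If $\sigma\not\equiv0$, then $S$ is non-degenerate. In that case the conditional law given $\cF$ of $\lambda S+\eta$, with $\eta$ independent of $\cF$, determines $\lambda$: compare the conditional characteristic functions near the origin.

When $\theta>0$, we must first show that convergence of the flux implies (B).

\begin{lemma}\label{L4}
Let $N=1$, $\rho\ne0$ and $\theta>0$. Suppose that $(a_r)$ is admissible and that $(Z_r-c_r)/a_r$ converges stably to a non-degenerate $\xi$. Then there are $\beta>\theta$ and $C$ such that $r\Phi(y/a_r)\le Cy^\beta$ for all small $r$ and $a_r\le y\le1$.
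\end{lemma}

\begin{proof}
Since $Z_r\to0$ in probability, $a_r\to0$. By Lemma \ref{L3}, there is $r_0$ with $r\Phi(1/a_r)\le C$ and $a_r\le1$ for $r\le r_0$. By admissibility, there is $\beta_0\in(\theta,1)$ with $a_r\ge r^{1/\beta_0}$ for small $r$. Fix $\beta\in(\theta,\beta_0)$. Then $\omega(r):=a_rr^{-1/\beta}\to\infty$.

Call $r$ \emph{$K$-good} if $\omega(s)\le K\omega(r)$ for all $s\in[r,r_0]$. As $\omega$ is bounded on each interval $[r,r_0]$, there are arbitrarily small $2$-good radii. Let $r$ be small and $K$-good, and let $a_r\le y\le1$. Then $s=ry^{-\beta}$ satisfies $r\le s\le\omega(r)^{-\beta}\le r_0$. Hence $a_s\le Ka_r/y$, and
\[
r\Phi(y/a_r)\le K^2r\Phi(1/a_s)\le CK^2y^\beta .
\]
So it suffices to show that all small radii are $K$-good for one $K$.

Let $r\to0$ through $2$-good radii. By the last estimate, Proposition \ref{P1} applies to $(r,a_r)$. Along a subsequence, $(Z_{t'r}-t'm)/a_r\to t\lambda S+\eta_t$ whenever $t'\to t$. Taking $t'=1$ shows that $\xi$ is $\lambda S+\eta_1$ plus a constant, so all these limits are non-degenerate. By the convergence of types theorem, $a_{t'r}/a_r\to Q(t)\in(0,\infty)$, and $t\lambda S+\eta_t$ has the conditional law of $Q(t)\xi$ plus a constant.

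If $\xi$ is not independent of $\cF$, then $\lambda S$ is non-degenerate, and the observation above gives $Q(t)=t$. In this case put $\alpha=1$. Otherwise $\eta_t$ has the law of $Q(t)\eta_1$ plus a constant, for every $t$. Then $\xi$ is stable of some index $\alpha$, and $Q(t)=t^{1/\alpha}$ \cite[Section 13]{Sato}. In both cases $\alpha$ depends only on $\xi$. Consequently, along the $2$-good radii,
\[
\omega(tr)/\omega(r)\to t^{-\delta}\quad\text{locally uniformly in }t>0,\qquad\delta=1/\beta-1/\alpha .
\]
Goodness gives $t^{-\delta}\le2$ for all $t>1$, so $\alpha\ge\beta$. This holds for every $\beta\in(\theta,\beta_0)$. Hence $\alpha\ge\beta_0$ and $\delta>0$.

Thus, for every sufficiently small $2$-good $r$ and all $s\in[r/2,r]$,
\[
\omega(r)\le\omega(r/2)\le2^{\delta+1}\omega(r),\qquad\tfrac12\omega(r)\le\omega(s)\le2\omega(r/2).
\]
So $r/2$ is $2$-good and every $s\in[r/2,r]$ is $2^{\delta+3}$-good. Induction completes the proof.
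\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\textbf{The process $Y$.} Since $\rho$ is finite, non-zero and boundedly supported, there are $\delta,K>0$ with
\begin{equation}\label{comp}
\delta\,\bar\nu(x/\delta)\le T(x)\le K\,\bar\nu(x/K),\qquad\Phi_Y\asymp\Phi .
\end{equation}
So (G) for $Y$ is equivalent to the condition in (i). In that case $\Phi$ is regularly varying with index $2$, and $\Phi_Y(z)/\Phi(z)\to\int y^2\rho(\dd y)$ by bounded convergence. Also, $b_Y=0$ if and only if $b=0$.

Next we claim that
\begin{equation}\label{one}
Y_r/r\ \text{converges in law after centring}\iff b=0\ \text{ and }\ xT^\pm(x)\to\kappa_\pm<\infty .
\end{equation}
Indeed, $Y_r/r$ has Gaussian variance $b_Y^2/r$ and L\'evy tails $rT^\pm(rx)$. Necessity follows from the convergence criterion for infinitely divisible laws \cite[Theorem 8.7]{Sato}, applied at one continuity point $x$ of the limiting tails. Conversely, the right-hand side gives $rT^\pm(rx)\to\kappa_\pm/x$ and $r^{-1}\int_0^{\varepsilon r}sT(s)\,\dd s\le C\varepsilon$. The same criterion shows that $Y_r/r-\gamma_Y(r)$ converges to the variable $\eta$ of (iii).

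\textbf{Sufficiency.} In (i) and (ii), $\Phi_Y$ is regularly varying with index $\alpha>\theta$, and $r\Phi(1/a_r)$ is bounded. Potter's bounds \cite[Theorem 1.5.6]{BGT} and \eqref{comp} give (B) for any $\beta\in(\theta,\alpha)$. Moreover $rS/a_r\to0$: either $S=0$ or $a_r/r\to\infty$, the latter being equivalent in (ii) to $xT(x)\to\infty$. Theorems A and \ref{T1} give the result.

In (iii), $\Phi_Y(1/x)=2x^{-2}\int_0^xsT(s)\,\dd s\le C/x$ for $x\le1$. So (B) holds with $a_r=r$ and $\beta=1$, and we apply \eqref{one} and Theorem \ref{T1}.

If $\alpha>1$, then $r\gamma_Y(a_r)/a_r$ converges by Karamata's theorem, with limit $0$ when $\alpha=2$. So the centring can be dropped. If $\alpha<1$, then $\sigma\equiv0$ and $\int y\,\rho(\dd y)=0$. Thus $Y$ has finite variation and no drift, and Karamata's theorem gives the same conclusion.

\textbf{Necessity.} Suppose that $(Z_r-c_r)/a_r\to\xi$ as in the statement. Then $a_r\to0$. By Lemma \ref{L4} and Theorem \ref{T1}, $(rS+Y_r-c_r)/a_r\to\xi$ stably. If $\sigma\equiv0$, Theorem A gives (i) or (ii), the normalizations being asymptotically proportional by convergence of types.

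If $\sigma\not\equiv0$, then $r/a_r$ is bounded. For each of its limit points $\lambda$ we have $\xi=\lambda S+\eta$ with some $\eta$ independent of $\cF$. By the observation above, $r/a_r$ has a limit $\lambda$. If $\lambda=0$, Theorem A gives (i) or (ii), with $a_r/r\to\infty$. If $\lambda>0$, then $(Y_r-c_r)/r$ converges in law, and \eqref{one} gives (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The mean flux is $Z_r/(r|D|)$. The first case is $\rho=0$, which was treated in the proof of Theorem \ref{T1}. Let $\rho\ne0$.

If $Z_r/r$ converges, Lemma \ref{L3} gives $\Phi(z)\le Cz$ for $z\ge1$. The same bound holds if $b=0$ and $x\bar\nu(x)\to0$. So in both directions (B) holds with $a_r=r$. By Theorem \ref{T1}, $Z_r/r$ has an $\cF$-measurable stable limit if and only if $Y_r/r$ converges in law to a constant. By \eqref{comp}, \eqref{one} and its proof, this means that $b=0$, $x\bar\nu(x)\to0$ and $\gamma_Y(x)$ converges. For $|y|\le K$ with $K\ge1$,
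\[
|y|\,|\gamma(x/|y|)-\gamma(x)|\le Kx\,\bar\nu(x/K)\to0 .
\]
Therefore $\gamma_Y(x)=-\gamma(x)\int\sigma\,\dd q+o(1)$, which gives both the criterion and the limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
By Theorem A, $\Phi$ is regularly varying with index $\alpha$, $r\Phi(1/a_r)$ is bounded, and $a_r/r\to\infty$ if $\alpha>1$. So (A) and (B) hold and $rS/a_r\to0$. The convergence $r\psi(z/a_r)\to\psi_\alpha(z)$ is locally uniform, so $Y_r/a_r$ has the stated limit. Apply Theorem \ref{T1}.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

We follow the scheme of \cite[Theorems 2.1 and 2.3]{JMRS}, where positive weights and tails at infinity are treated. For $j=0,1$,
\begin{equation}\label{conv}
(T^++(-1)^jT^-)(x)=\int\sgn(y)^j\,(\nu^++(-1)^j\nu^-)(x/|y|)\,\rho(\dd y).
\end{equation}
If $\nu^\pm$ are $\alpha$-regular, divide by $\bar\nu(x)$ and use bounded convergence. This shows that $T\sim M_0(0)\bar\nu$ and that $T^\pm$ are $\alpha$-regular.

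Suppose that $M_0$ and $M_1$ have no zeros and that $T^\pm$ are $\alpha$-regular. By \eqref{comp}, $\nu^\pm(xt)/T(x)\le T(\delta xt)/(\delta T(x))$. By Helly's theorem, every sequence $x\downarrow0$ has a subsequence along which these monotone functions of $t$ converge pointwise, to limits $V^\pm(t)\le Ct^{-\alpha}$. The functions $W_j(s)=e^{\alpha s}(V^++(-1)^jV^-)(e^s)$ are bounded. Since $\rho$ has bounded support, bounded convergence in \eqref{conv} gives
\[
\int W_j(s-\log|y|)\,\sgn(y)^j|y|^\alpha\rho(\dd y)=w_++(-1)^jw_-,\qquad s\in\R .
\]
The left side is the convolution of $W_j$ with a finite signed measure whose Fourier transform is $M_j$. By Wiener's Tauberian theorem, such a convolution is injective on $L^\infty$. So $W_j=(w_++(-1)^jw_-)/M_j(0)$ almost everywhere, and then everywhere, since $V^\pm$ are monotone. The limits do not depend on the subsequence. Hence $\nu^\pm(x)/T(x)$ converge, the sum of the limits is $1/M_0(0)>0$, and $\nu^\pm$ are $\alpha$-regular.

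Now suppose that $M_j(\tau)=0$. Put $\vartheta(x)=\tau\log x$ if $\tau\ne0$. If $\tau=0$, which forces $j=1$, put $\vartheta(x)=\log\log(e+1/x)$. Let
\[
\nu(\dd v)=\big[1+\sgn(v)^j\cos\vartheta(|v|)\big]|v|^{-1-\alpha}\,\dd v .
\]
The L\'evy measure of $Y$ has density
\[
|v|^{-1-\alpha}\Big[M_0(0)+\sgn(v)^j\int\sgn(y)^j|y|^\alpha\cos\vartheta(|v/y|)\,\rho(\dd y)\Big].
\]
The last integral is zero if $\tau\ne0$. If $\tau=0$, it tends to zero as $v\to0$, because $\vartheta(|v/y|)-\vartheta(|v|)\to0$. So $T^\pm(x)\sim M_0(0)x^{-\alpha}/\alpha$. If $\nu^\pm$ were $\alpha$-regular, the first paragraph would show that $x^\alpha\nu^+(x)$ converges as $x\downarrow0$. But it equals $1/\alpha+\operatorname{Re}(x^{i\tau}/(\alpha-i\tau))$ if $\tau\ne0$, and $(1+\cos\vartheta(x))/\alpha+o(1)$ if $\tau=0$. \qed

\subsection{Proof of Theorem \ref{T4}}

\textbf{Part (a).} Formula \eqref{g} needs no regularity of $\cR$. Let $K\ge1$ bound all the $|g_r^j|$. For $|y|\le K$ we have $\Phi(y/a_r)\ge(y/K)^2\Phi(1/a_r)\ge cy^2/r$ for small $r$. So \eqref{tight} gives $\int|g_r|^2\,\dd x\le Cr$.

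Let $A=\cR+p$ and $f=F(p-\cdot)\one_A$. The flux coordinate of $g_r$ has Fourier transform $-ir\,\xi\cdot\hat f(\xi)\,\hat\one_D(r\xi)$. For the circulations, $\xi\cdot\hat f$ is replaced by $\xi_i\hat f^{(l)}-\xi_l\hat f^{(i)}$. By Lagrange's identity,
\[
|\hat g_r(\xi)|^2=r^2|\xi|^2|\hat f(\xi)|^2|\hat\one_D(r\xi)|^2 .
\]
Since $|\hat\one_D|\ge|D|\cos1$ on the unit ball, Plancherel's theorem gives $\int_{|\xi|\le t}|\xi|^2|\hat f|^2\,\dd\xi\le Ct$ for large $t$. Summing over dyadic shells, we get $\int_{|\xi|>t}|\hat f|^2\,\dd\xi\le C/t$. Therefore, for small $y$,
\[
\|f(\cdot-y)-f\|_2^2\le C\int(1\wedge|y|^2|\xi|^2)\,|\hat f|^2\,\dd\xi\le C|y| .
\]
On $A\triangle(A+y)$ we have $|f(\cdot-y)-f|\ge\inf_{-\cR}|F|>0$. Hence $|A\triangle(A+y)|\le C|y|$, and $\cR$ has finite perimeter.

\textbf{Part (b).} Take $p=0$, and choose disjoint closed cubes $Q_n$ shrinking to a point. Given a small $r_n$, place $N_n\ge c_nr_n^{-d}$ points in $Q_n$, at distance at least $5r_n$ from one another and from $\partial Q_n$. Here $c_n>0$ depends only on $Q_n$. Around each point put a closed ball of radius $\varepsilon_n$, where $N_n\varepsilon_n^{d-1}=2^{-n}$. Then $\varepsilon_n/r_n\le C_nr_n^{1/(d-1)}$, so the choice of $r_n$ makes this ratio as small as we like, and in particular at most $1/10$. Let $\cR$ be the union of all the balls and the limit point. It is compact and has finite perimeter.

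Let $z$ be one of the centres in $Q_n$, and consider the points $x$ with
\[
\big||x-z|-r_n\big|<\varepsilon_n/2,\qquad(x-z)\cdot\mathbf e_1>|x-z|/2 .
\]
They form a set of volume at least $cr_n^{d-1}\varepsilon_n$, and these sets are disjoint for different $z$. For such $x$, the set $\{y\in\partial D:x-r_ny\in\cR\}$ is a single cap. Its area is at least $c(\varepsilon_n/r_n)^{d-1}$, and $y\cdot\mathbf e_1\ge1/4$ on it. Thus
\[
\frac1{r_n}\int|g_{r_n}|^\alpha\,\dd x\ge cN_nr_n^{d-2}\varepsilon_n\Big(\frac{\varepsilon_n}{r_n}\Big)^{(d-1)\alpha}=c\,2^{-n}\Big(\frac{r_n}{\varepsilon_n}\Big)^{d-2-(d-1)\alpha}.
\]
The last exponent is positive, so we can choose the $r_n\downarrow0$ to make the right side tend to infinity. The variable $Z_r/r^{1/\alpha}$ has exponent $-|z|^\alpha r^{-1}\int|g_r|^\alpha\,\dd x$, so it is not tight under any centring. On the other hand $\sigma\equiv0$, and $Y$ is symmetric $\alpha$-stable. \qed

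\subsection{Final remarks}

For ambit sets of finite perimeter and $\rho\ne0$, Theorem \ref{T2} is a complete classification in every dimension when $\sigma\not\equiv0$. It is also complete whenever \eqref{M} holds, and for solenoidal kernels in the plane. Two cases remain, and both concern normalizations smaller than $r$ when \eqref{M} fails. The first is that $\dv F$ vanishes almost everywhere on $-\cR$ but not on a neighbourhood of its closure. The second is that $d\ge3$ and the index is at most $(d-2)/(d-1)$. Theorem \ref{T4}(b) shows that the reduction to $Y$ can fail below this value, and we have not settled the value itself.

For sets of infinite perimeter, Theorem \ref{T4}(a) excludes the natural rate but does not identify another one. We have not considered the stochastic volatility of \cite[Section 4]{S}, nor the vector-valued bases, non-stationary kernels and nonlinear fluxes of \cite{MS}.

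\end{document}
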